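\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}

\begin{document}

\title{Gaussian graphical models need few hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian graphical model imposes polynomial equations and inequalities on any $t$ of its variables. Vanishing minors are explained by small separators in the graph, but there are many other constraints. We show that in every undirected graph, a set of choke points of size bounded in terms of $t$ explains all of them. We also show that every directed acyclic graph has the same marginal model as one of bounded size. In both settings there are therefore only finitely many hidden variable models on $t$ observed variables, up to Euclidean closure. For the vanishing ideal we obtain polynomial bounds: $O(t^4)$ hidden variables suffice for undirected and for acyclic graphs, and $O(t^9)$ for directed graphs with cycles. Preserving the inequalities of an acyclic model can require exponentially many.
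\end{abstract}

\section{Introduction}

A centered Gaussian vector indexed by a finite set $V$ is described by its covariance matrix $\Sigma=(\sigma_{ij})$, or equally well by its \emph{concentration} matrix $K=\Sigma^{-1}$. Write $\mathbb{S}^V$ for the real symmetric $V\times V$ matrices. For a simple undirected graph $G=(V,E)$, let $\cl_G\subseteq\mathbb{S}^V$ consist of the matrices with $k_{ij}=0$ for all distinct nonadjacent $i,j$. The Gaussian graphical model of $G$ is the set of inverses of positive definite matrices in $\cl_G$. If $G$ is instead a directed graph without loops, its model consists of the matrices
\[
\Sigma=(Id-\Lambda)^{-\top}\,\Omega\,(Id-\Lambda)^{-1},
\]
where $\Omega$ is a positive diagonal matrix and $\Lambda$ is a real matrix with $\lambda_{ij}=0$ unless $i\to j$ is an edge. We abbreviate ``directed acyclic graph'' to DAG. In either case $P_G\subseteq\rr[\Sigma]$ denotes the prime ideal of polynomials that vanish on the model.

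The study of $P_G$ for undirected graphs was taken up by \cite{SU}. \cite{MS} proved their conjecture that $P_G$ is generated in degree at most $2$ for block graphs, and \cite{CHM} proved that it is generated by cubics for cycles. In both results each generator is a minor of $\Sigma$, which vanishes because at most two vertices separate its rows from its columns. For general graphs the minors do not generate $P_G$. We ask whether every constraint, in every graph, still has an explanation of bounded size. A constraint that involves only some of the variables is a statement about their marginal distribution, so we make the following definitions.

\begin{defn}
Let $G$ be a graph and let $T\subseteq V$ be a set of $t$ \emph{observed} vertices, or \emph{roots}. The other vertices are \emph{hidden}.
\begin{itemize}
\item The \emph{marginal model} $\cm(G,T)$ is the Euclidean closure of the set of submatrices $\Sigma_{T,T}$ with $\Sigma$ in the model of $G$. Its vanishing ideal is $P_{G,T}=P_G\cap\rr[\Sigma_{T,T}]$.
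\item If $G$ is undirected and $C\subseteq V$, the \emph{torso} $G^C$ is the graph on $C$ in which two vertices are adjacent when they are joined by a path of $G$ with no inner vertex in $C$.
\item If $G$ is undirected, a \emph{rooted minor} of $G$ is obtained by deleting edges, deleting isolated hidden vertices, and contracting edges that have a hidden end. A vertex contracted with a root takes the name of that root.
\end{itemize}
\end{defn}

The torso forgets everything about the components of $G-C$ except where they attach. For $T\subseteq C$ we always have $\cm(G,T)\subseteq\cm(G^C,T)$, and we regard the vertices of $C$ as \emph{choke points} that explain the constraints of $G^C$. Our first result is that boundedly many choke points explain all equations and all inequalities.

\begin{thm}\label{thm:choke}
There is a function $c$ such that, for every undirected graph $G$ and every set $T$ of $t$ vertices, some set $C\supseteq T$ of at most $c(t)$ vertices satisfies $\cm(G,T)=\cm(G^C,T)$.
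\end{thm}

\begin{thm}\label{thm:dag}
There is a function $c'$ such that, for every DAG $G$ and every set $T$ of $t$ vertices, some DAG $H$ with at most $c'(t)$ vertices satisfies $\cm(G,T)=\cm(H,T)$.
\end{thm}

So undirected graphs and DAGs of unlimited size give only finitely many marginal models on $t$ variables. Our functions $c$ and $c'$ come from Ramsey's theorem and are very large, and $c'$ must be at least exponential. For equations alone the situation is much better.

\begin{thm}\label{thm:poly}
Let $G$ be a graph and $T$ a set of $t$ vertices. Then $P_{G,T}=P_{H,T}$ for a graph $H$ of the following kind.
\begin{enumerate}[i)]
\item If $G$ is undirected, $H$ is a rooted minor of $G$ with at most $\binom{t+3}{4}$ edges and no isolated hidden vertex.
\item If $G$ is a DAG, $H$ is a DAG with at most $t^2(t+1)^2+t$ hidden vertices.
\item If $G$ is any directed graph, $H$ is a directed graph with $O(t^9)$ vertices.
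\end{enumerate}
\end{thm}

In the first two cases $t^2/16$ vertices can be necessary. Mixed graphs are covered too, since replacing a bidirected edge by a hidden common parent does not change the ideal. For undirected graphs the theorems combine into a representation theorem for arbitrary polynomials. Vanishing is certified by a bounded separator, and nonvanishing by a small minor.

\begin{cor}\label{cor:rep}
Let $G$ be undirected and let $f\in\rr[\Sigma_{T,T}]$. The following are equivalent:
\begin{enumerate}[i)]
\item $f\in P_G$,
\item $f\in P_{G^C}$ for some $C\supseteq T$ with $|C|\le c(t)$,
\item $f\in P_H$ for every rooted minor $H$ of $G$ with at most $\binom{t+3}{4}$ edges.
\end{enumerate}
Moreover, the degree $d$ part of $P_G$ is spanned by elements of ideals $P_{H,T}\subseteq P_G$, where $|T|\le 2d$ and $H$ has at most $\binom{2d+3}{4}$ edges.
\end{cor}

\begin{ex}
Let $T=[5]$, and suppose that deleting two hidden vertices $c_1,c_2$ puts the observed vertices in different components. The torso on $T\cup\{c_1,c_2\}$ has no edge inside $T$, so $\Sigma_{T,T}$ is a diagonal matrix plus a matrix of rank at most $2$. Hence $P_G$ contains the pentad
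\[
\sum_{\tau\in S_5}{\rm sgn}(\tau)\,\sigma_{\tau(1)\tau(2)}\sigma_{\tau(2)\tau(3)}\sigma_{\tau(3)\tau(4)}\sigma_{\tau(4)\tau(5)}\sigma_{\tau(5)\tau(1)},
\]
although no minor of $\Sigma_{T,T}$ need vanish. Similarly, one hidden vertex that separates $1,2,3$ from each other forces $\sigma_{12}\sigma_{13}\sigma_{23}\ge0$. Theorem \ref{thm:choke} says that every constraint has an explanation of this sort.
\end{ex}

Choke points first appeared in the tetrad representation theorem of \cite{SGS}, which decides when a $2\times2$ minor vanishes. \cite{STD} extended it to all minors. For undirected graphs they show that the generic rank of $\Sigma_{A,B}$ is the least size of a set separating $A$ from $B$. \cite{KW} proved that some set of $O(t^3)$ vertices contains such a least separator for all $A,B\subseteq T$. These two results together give a torso of size $O(t^3)$ with the same vanishing minors on $T$, which is the closest published result to ours that we know. Constraints beyond minors were studied by \cite{DSS}, \cite{DRW} and \cite{vOD}.

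Bounds on the number of hidden variables matter for inference, where the hidden part of the graph is unknown. Ancestral graphs give a finite description of the conditional independences of a margin \citep{RS02}. The hypergraphs of \cite{Evans} describe the whole margin when the hidden variables are unrestricted, but they do not capture Gaussian margins \citep{Saremi}. For linear models with non-Gaussian noise, equivalence was characterized by \cite{DASZ}. Our theorems reduce the choice among all undirected or acyclic Gaussian hidden variable models to a choice from a finite list.

Several of our methods have precedents. The proof of Theorem \ref{thm:choke} follows the irrelevant vertex strategy of \cite{RS95}. Bounding the number of vertices where paths merge is a theme of network coding, in \cite{LSB} for multicast and in \cite{INPRY} over a fixed finite field. Theorem \ref{thm:poly} resembles the reduction of planar electrical networks in \cite{CIM} and the reachability preserving minors of \cite{GHP}. Like the result of \cite{KW}, it is proved by attaching linearly independent tensors to the indispensable parts of the graph.

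The sections are arranged as follows. Section \ref{sec:lower} treats rooted minors and gives the lower bounds. In Section \ref{sec:full} we find subgraphs that impose no constraints, and in Section \ref{sec:choke} we show that every large graph contains one, which proves Theorem \ref{thm:choke}. Theorem \ref{thm:dag} is proved in Section \ref{sec:dag}. In Section \ref{sec:poly} we prove Theorem \ref{thm:poly} and deduce Corollary \ref{cor:rep}.

\section{Rooted minors and lower bounds}\label{sec:lower}

We begin by checking that rooted minors give submodels. We then construct models that need many hidden vertices.

\begin{lem}\label{lem:minor}
If $H$ is a rooted minor of the undirected graph $G$, then $\cm(H,T)\subseteq\cm(G,T)$.
\end{lem}

\begin{proof}
This is clear for deletions. For an edge $ij$ put $u=e_i-e_j$, so that $uu^\top\in\cl_G$. Let $J$ be the matrix with columns $e_i+e_j$ and $e_v$ for $v\ne i,j$. The map $K\mapsto J^\top KJ$ sends $\cl_G$ onto $\cl_{G/ij}$. A preimage of a positive definite matrix becomes positive definite after adding a large multiple of $uu^\top$. For positive definite $K=\Sigma^{-1}$ we have
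\begin{equation}\label{eq:contract}
J(J^\top KJ)^{-1}J^\top=\Sigma-\frac{\Sigma uu^\top\Sigma}{u^\top\Sigma u}=\lim_{s\to\infty}(K+suu^\top)^{-1}.
\end{equation}
The first equality holds because both sides kill $u$ and send $KJ$ to $J$. The second follows from the Sherman--Morrison formula. Now restrict to the rows and columns in $T$.
\end{proof}

In a directed graph we count each vertex among its own ancestors and descendants.

\begin{prop}
For $t\ge2$ we have $c'(t)\ge\binom{t}{\lfloor t/2\rfloor}$ in Theorem \ref{thm:dag}.
\end{prop}

\begin{proof}
In any DAG $H$ we have $\Sigma_{T,T}=\sum_v x_vx_v^\top$, where $x_v$ is supported on the set $T_v$ of observed descendants of $v$. Along a convergent sequence of such sums the vectors $x_v$ are bounded, so every element of $\cm(H,T)$ has this form. If the element is $xx^\top\ne0$, then $x$ is a multiple of some $x_v$ and is supported in $T_v$. Conversely, positive edge weights and noise only at $v$ give an element $xx^\top$ with support $T_v$. So $\cm(H,T)$ determines the maximal sets among the $T_v$. Now let $G$ have one hidden vertex for each $\lfloor t/2\rfloor$-subset of $T$, with edges to the elements of that subset.
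\end{proof}

\begin{prop}
Let $t=4q$ with $q\ge5$ prime. There is an undirected graph $G$ such that every undirected $H$ with $P_{H,T}=P_{G,T}$ has at least $t^2/16$ vertices. The same holds for DAGs.
\end{prop}

\begin{proof}
Let $T=[4]\times\zz_q$, and call two distinct elements \emph{parallel} if they have the same first coordinate. The $q^2$ \emph{blocks} $\{(r,\alpha+\beta r):r\in[4]\}$ meet pairwise in at most one element, and the union of two blocks contains a parallel pair. Let $G$ have one hidden vertex for each block, with edges to its four elements.

In the undirected case put $\tilde K=(\Sigma_{T,T})^{-1}$. Its entries vanish identically at parallel pairs, and $\tilde k_{ij}\tilde k_{kl}=\tilde k_{ik}\tilde k_{jl}\not\equiv0$ for each block $\{i,j,k,l\}$. These are properties of the ideal, so they hold for $H$. Thus $H$ has paths from $i$ to $j$ and from $k$ to $l$ with hidden inner vertices. The two paths meet, since otherwise the rooted minor with only the edges $ij$ and $kl$ violates the equation. So some component of $H-T$ is adjacent to the whole block. No component is adjacent to a parallel pair, so there are at least $q^2$ components.

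In the directed case $\sigma_{ij}\sigma_{kl}=\sigma_{ik}\sigma_{jl}=\sigma_{il}\sigma_{jk}\not\equiv0$ for each block. So in $H$ the vertices $i,j$ have a common ancestor $u$, and $k,l$ have a common ancestor $v$. Suppose that neither is an ancestor of the whole block. After relabeling, $u$ is not an ancestor of $l$ and $v$ is not an ancestor of $j$. Positive weights and noise only at $u$ and $v$ give $\sigma_{jl}=0$ and $\sigma_{ij}\sigma_{kl}>0$, a contradiction. So each block has a common ancestor. Parallel pairs have none, so these $q^2$ ancestors are distinct.
\end{proof}

\section{Full graphs and ladders}\label{sec:full}

In this section and the next, all graphs are undirected. We look for parts of a graph that can be replaced by a clique.

Let $S\subseteq V$ and $D=V\setminus S$. Let $\ck(G,S)$ be the Euclidean closure of the set of Schur complements
\[
K_{S,S}-K_{S,D}K_{D,D}^{-1}K_{D,S},\qquad K\in\cl_G,\quad K_{D,D}\text{ positive definite}.
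\]
This set is invariant under adding elements of $\cl_{G[S]}$, and in particular diagonal matrices. Its positive definite elements are the inverses of the invertible elements of $\cm(G,S)$. It follows that $\ck(H,S)\subseteq\ck(G,S)$ if and only if $\cm(H,S)\subseteq\cm(G,S)$. Since $K_{D,D}$ is block diagonal with one block for each component of $G-S$, we also have $\ck(G,S)\subseteq\cl_{G^S}$. This gives the inclusion $\cm(G,T)\subseteq\cm(G^C,T)$ stated in the introduction.

\begin{defn}
The pair $(G,S)$ is \emph{full} if $\ck(G,S)=\mathbb{S}^S$, or equivalently if $\cm(G,S)$ is the whole positive semidefinite cone. A nonempty set $D$ of hidden vertices is \emph{removable} if there is a set $S\subseteq V\setminus D$, containing all neighbors of $D$, such that $(G[D\cup S],S)$ is full.
\end{defn}

By Lemma \ref{lem:minor}, a pair with a full rooted minor is full.

\begin{lem}\label{lem:remove}
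If $D$ is removable and $W=V\setminus D$, then $\cm(G,T)=\cm(G^W,T)$.
\end{lem}

\begin{proof}
We have $\ck(G,W)\supseteq\cl_{G[W]}+\mathbb{S}^S\supseteq\cl_{G^W}\supseteq\ck(G,W)$. Hence $\cm(G,W)=\cm(G^W,W)$, and we project to $T$.
\end{proof}

\begin{ex}\label{ex:bip}
The complete bipartite graph with parts $S$ and $D$, rooted at $S$, is full if $|D|\ge|S|$. Indeed, every symmetric matrix is a diagonal matrix minus a positive semidefinite matrix.
\end{ex}

\begin{ex}\label{ex:wheel}
Let $S$ be a cycle $1,2,3,4$ and join a hidden vertex $h$ to all of $S$. With $k_{hh}=1$, the Schur complement has entries $-k_{1h}k_{3h}$ and $-k_{2h}k_{4h}$ at the two nonedges, and these are arbitrary. So this wheel is full.
\end{ex}

\begin{defn}
Let $\Gamma$ be a graph on $I\sqcup A$ such that $\Gamma[I]$ is nonempty and connected, and each vertex of $A$ has a neighbor in $I$. For $n\ge2$ the \emph{ladder} $\Gamma_n$ has vertex set $(I\times[n])\cup A$. Each \emph{layer} $(I\times\{l\})\cup A$ carries a copy of $\Gamma$, and $(i,l)$ is adjacent to $(i,l+1)$. The roots are the vertices of the first and last layers.
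\end{defn}

\begin{lem}\label{lem:ladder}
For each $\Gamma$, the ladder $\Gamma_n$ is full for all large $n$.
\end{lem}

\begin{proof}
As $\Gamma_n$ is a rooted minor of $\Gamma_{n+1}$, it is enough to find one $n$. We use induction on the number of nonedges of $\Gamma$.

Suppose that $\Gamma$ is complete. Then we only have to approximate an arbitrary matrix in the block of the Schur complement with rows $I\times\{1\}$ and columns $I\times\{n\}$. Let $K$ be zero in the rows and columns of $A$. The rest of $K$ is block tridiagonal, with arbitrary symmetric blocks $K_l$ on the diagonal and diagonal blocks $-\Delta_l$ next to it. Eliminating the layers $2,\ldots,n-1$ in order gives the pivots
\[
N_2^{-1}=K_2,\qquad N_l^{-1}=K_l-\Delta_{l-1}N_{l-1}\Delta_{l-1}.
\]
So the $N_l$ can be any positive definite matrices, and the block in question is
\[
-\Delta_1N_2\Delta_2\cdots N_{n-1}\Delta_{n-1}.
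\]
For $p\ne q$, take $N=Id+\varepsilon\theta(e_pe_q^\top+e_qe_p^\top)$, and let $\Delta$ be the identity with its $p$th entry replaced by $1/\varepsilon$. As $\varepsilon\to0$, the product $\Delta N\Delta^{-1}$ tends to the elementary matrix $Id+\theta e_pe_q^\top$. By Gaussian elimination, every $I\times I$ matrix is a product of boundedly many elementary and diagonal matrices. This settles the complete case.

Otherwise, take two nonadjacent vertices and a shortest path between them with inner vertices in $I$. Its first three vertices $p,q,r$ have $q\in I$ and $p,r$ nonadjacent. Let $\Gamma'=\Gamma+pr$, and choose $n$ such that $\Gamma'_n$ is full. Divide the layers of $\Gamma_{3n}$ into consecutive triples. In each triple, contract the three copies of every $i\in I\setminus\{q\}$ to one vertex. Call the copies of $q$ in the triple $q_1,q_2,q_3$, and delete all edges at $q_2$ except those to $q_1,p,q_3,r$. These four vertices form a cycle, so $\{q_2\}$ is removable by Example \ref{ex:wheel}. Passing to the torso deletes $q_2$ and adds the edges $pr$ and $q_1q_3$. Finally contract $q_1q_3$. Doing this in every triple produces $\Gamma'_n$. By Lemmas \ref{lem:minor} and \ref{lem:remove} no step enlarges the model, so $\Gamma_{3n}$ is full.
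\end{proof}

When $\Gamma$ is a path on $k$ vertices and $A$ is empty, $\Gamma_n$ is the $k\times n$ grid. So a long grid with $k$ rows, rooted at its first column, is full.

\section{Choke points in an arbitrary undirected graph}\label{sec:choke}

We now show that every large graph has a removable set. We need two results from the theory of graph minors.

A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$. Its \emph{order} is $|V(G_1)\cap V(G_2)|$. A \emph{tangle of order $\theta$} is a set $\mathfrak T$ of separations of order less than $\theta$ with three properties. It contains $(G_1,G_2)$ or $(G_2,G_1)$ for each such separation. No three of its members have first parts with union $G$. No member has a first part containing all vertices. A \emph{model} of a graph $F$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $F$, so that the branch sets of adjacent vertices are joined by an edge.

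\begin{thm}[\citealp{RS91}]\label{thm:tw}
A graph with no tangle of order $\theta$ has a tree decomposition whose bags have at most $3\theta$ vertices.
\end{thm}

\begin{thm}[Theorem 1.2, \citealp{MSW}]\label{thm:grid}
For $1\le k\le g$ there is a number $\theta$ with the following property. Let $\mathfrak T$ be a tangle of order at least $\theta$ in $G$, and let $S$ be a set of $k$ vertices. Suppose that no $(G_1,G_2)\in\mathfrak T$ of order less than $k$ has $S\subseteq V(G_1)$. Then $G$ contains a model of the $g\times g$ grid such that
\begin{enumerate}[i)]
\item each of the first $k$ branch sets in the first column meets $S$,
\item if $(G_1,G_2)\in\mathfrak T$ and $V(G_1)$ contains all branch sets of some row, then $(G_1,G_2)$ has order at least $g$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:tangle}
For each $t$ there is a number $\theta$ such that every graph with $t$ roots and a tangle of order $\theta$ has a removable set.
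\end{lem}

\begin{proof}
Choose $g>t+1$ such that the $k\times(g-1)$ grid, rooted at its first column, is full for all $k\le t$. Choose $\theta>t$ large enough for Theorem \ref{thm:grid} with this $g$ and all $k\le t$.

Let $(G_1,G_2)\in\mathfrak T$ have the least order $k$ subject to $T\subseteq V(G_1)$. The edgeless graph on $T$, paired with $G$, is a candidate, so $k\le t$. Put $S=V(G_1)\cap V(G_2)$ and $D=V\setminus V(G_1)$. Then $D$ is a nonempty hidden set whose neighbors lie in $S$. If $k=0$ it is removable, so assume $k\ge1$.

Suppose that some $(G_1',G_2')\in\mathfrak T$ of order less than $k$ has $S\subseteq V(G_1')$. Then $(G_1\cup G_1',G_2\cap G_2')$ has order less than $k$ and belongs to $\mathfrak T$, contrary to the choice of $k$. So Theorem \ref{thm:grid} applies. Each of the $k$ branch sets in i) contains exactly one vertex of $S$. The union of the other branch sets is connected, avoids $S$, and includes a whole row. By ii) it lies in $D$.

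For $i\le k$, the first branch set of row $i$ contains a path from its vertex of $S$ to a neighbor of the second branch set of that row. This path ends in $D\cup S$ and meets $S$ only at its start, so it lies in $D\cup S$. Add it to the second branch set. The first $k$ rows and last $g-1$ columns now give a full rooted minor of $(G[D\cup S],S)$.
\end{proof}

\begin{lem}\label{lem:thin}
For all $t$ and $w$, every sufficiently large graph with $t$ roots and a tree decomposition with bags of size at most $w$ has a removable set.
\end{lem}

\begin{proof}
We first note that there is a removable set whenever $A\supseteq T$ and $G-A$ has more than $|A|2^{|A|}$ components. Indeed, more than $|A|$ of the components have the same neighbors. Contracting each of them to a vertex shows that their union is removable, by Example \ref{ex:bip}.

Add $T$ to every bag, and contract edges of the tree until no bag is contained in another. Deleting the bag at a node of degree $d$ leaves at least $d$ components. So we may assume that the tree has bounded degree, and hence a long path. Here and below, \emph{long} means as long as we wish when $G$ is large enough. Let $B_1,\ldots,B_m$ be the bags along this path. For $i<j<l$, every walk from $B_i$ to $B_l$ meets $B_j$.

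By the sunflower lemma we pass to a long subsequence in which any two bags have the same intersection $A\supseteq T$. The sets $B_i'=B_i\setminus A$ are nonempty and disjoint. By Ramsey's theorem we may also assume that the maximum number of disjoint paths from $B_i'$ to $B_j'$ in $G-A$ has the same value $k$ for all $i<j$. If $k=0$ then $G-A$ has many components, so assume $k\ge1$.

Fix disjoint paths $Q_1,\ldots,Q_k$ from $B_1'$ to $B_m'$ in $G-A$, and call them \emph{rails}. By Menger's theorem there is a set $Z_l$ of $k$ vertices that separates $B'_{2l-1}$ from $B'_{2l}$ in $G-A$. Each rail meets $Z_l$ in exactly one vertex, which lies on its subpath between the first visits to $B'_{2l-1}$ and to $B'_{2l}$. So the sets $Z_l$ are disjoint and occur in order along every rail. As $Z_l$ separates $B_1'$ from $B_m'$ in $G-A$, we have:
\begin{quote}
$(*)$ No walk in $G-A-Z_l$ joins a rail vertex before $Z_l$ to a rail vertex after $Z_l$.
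\end{quote}

A \emph{rung} is a path from a rail $Q_p$ to another rail $Q_q$, or to a vertex $a\in A$, with no inner vertex on a rail or in $A$. Its \emph{type} is $pq$ or $pa$. Color each pair $i<j$ by the set of types of those rungs whose ends on the rails lie between $Z_i$ and $Z_j$, inclusive. By Ramsey's theorem there is a long subsequence, which we rename $Z_0,\ldots,Z_N$, on which the color is constant. This color is a graph on $[k]\cup A$. Let $I$ be a component of its restriction to $[k]$, let $A'$ be the set of neighbors of $I$ in $A$, and let $\Gamma$ be the graph induced on $I\cup A'$.

For $p\in I$ let $Q_p'$ be the part of $Q_p$ from $Z_0$ to $Z_N$. Let $S$ consist of $A'$ and the ends of the paths $Q_p'$. Let $D$ be the union of the components of $G-(A\cup Z_0\cup Z_N)$ that contain inner vertices of these paths. Then $D$ is nonempty and hidden.

We claim that the neighbors of $D$ lie in $S$. Take a path through $D$ from an inner vertex of some $Q_p'$ to a neighbor of $D$, and cut it at its rail vertices. By $(*)$ all these vertices lie between $Z_0$ and $Z_N$, inclusive. So each piece either has both ends on one rail, or is a rung whose type belongs to the constant color. Hence the path visits only rails in $I$, and it ends in $S$.

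Finally, for $j=1,4,7,\ldots$ with $j+1<N$, choose one rung between $Z_j$ and $Z_{j+1}$, letting the types run cyclically through the edges of $\Gamma$ if there are any. These rungs lie in $D\cup A'$, and by $(*)$ they are disjoint outside $A$. Cut each $Q_p'$ into $n$ consecutive segments, each containing its attachments for at least one complete round of types. Contracting the segments and shortening the rungs gives $\Gamma_n$ as a rooted minor of $(G[D\cup S],S)$, where $n$ grows with $N$. There are finitely many possible $\Gamma$, so $D$ is removable by Lemma \ref{lem:ladder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choke}]
By Theorem \ref{thm:tw} and Lemmas \ref{lem:tangle} and \ref{lem:thin}, there is a number $c(t)$ such that every graph with $t$ roots and more than $c(t)$ vertices has a removable set. Take a minimal $C\supseteq T$ with $\cm(G^C,T)=\cm(G,T)$. A torso of $G^C$ is a torso of $G$, so by Lemma \ref{lem:remove} the graph $G^C$ has no removable set. Hence $|C|\le c(t)$.
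\end{proof}

\section{Marginal models of directed acyclic graphs}\label{sec:dag}

For a directed graph put $M=(Id-\Lambda)^{-1}$, so that
\begin{equation}\label{eq:noise}
\Sigma_{T,T}=\sum_{v\in V}\omega_v\,M_{v,T}^\top M_{v,T}.
\end{equation}
In a DAG, $M_{uv}$ is the sum of the weights of the directed paths from $u$ to $v$. We measure the size of a directed graph by its \emph{excess}
\[
\mu(G)=\sum_{v\in V}\max({\rm indeg}(v)-1,0).
\]

\begin{lem}\label{lem:clean}
Let $G$ be a directed graph and $R\subseteq V$. There is a directed graph $H$ with at most $2\mu(G)+|R|$ vertices outside $R$ and with $\cm(H,R)=\cm(G,R)$. If $G$ is acyclic, then so is $H$, and the two graphs give the same set of matrices $M_{R,R}$.
\end{lem}

\begin{proof}
Apply two operations to vertices $h\notin R$ for as long as possible. If $h$ has no child, delete it. If the only edges at $h$ are $u\to h\to v$, delete $h$, and add the edge $u\to v$ unless it is present or $u=v$. The second operation substitutes the structural equation of $h$ into that of $v$, and rescales the result when $u=v$. The noise at $h$ is absorbed by the noise at $v$. Both operations preserve the stated sets and acyclicity, and neither increases the excess.

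In the final graph let $n_0,n_1,n_2$ count the vertices outside $R$ of indegree $0$, $1$ and at least $2$. Each of these has a child, and those of indegree $1$ have at least two. Counting edges by their tails and by their heads gives
\[
n_0+2n_1+n_2\le n_1+n_2+|R|+\mu(G).
\]
So $n_0+n_1\le|R|+\mu(G)$, and clearly $n_2\le\mu(G)$.
\end{proof}

For the rest of the section $G$ is a DAG with a fixed topological order, and subgraphs contain all vertices. The \emph{width} of a subgraph is the largest number of its edges that cross a gap between consecutive vertices.

\begin{lem}\label{lem:width}
Every matrix $M_{S,T}$ obtained from $G$ is obtained from a subgraph of width at most $|S||T|$.
\end{lem}

\begin{proof}
Choose weights with minimal support that give the matrix. A directed path crosses a gap at most once, so $M_{S,T}$ is an affine linear function of the weights across that gap. If more than $|S||T|$ of them were nonzero, we could move these along a line, keeping $M_{S,T}$ fixed, until one vanished.
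\end{proof}

\begin{lem}\label{lem:gauss}
Let $\Gamma$ be a directed graph on $[k]$. Let $Y$ be a real $k\times k$ matrix with $y_{pq}=0$ unless $q$ is a descendant of $p$. Then $Y$ is a product of diagonal matrices and matrices $Id+\theta e_pe_q^\top$ with $p\to q$ in $\Gamma$, and the number of factors is bounded in terms of $k$.
\end{lem}

\begin{proof}
For distinct $p,q,r$, the commutator of $Id+\theta e_pe_q^\top$ and $Id+e_qe_r^\top$ is $Id+\theta e_pe_r^\top$. So we may assume that $\Gamma$ is transitive. If $\Gamma$ is strongly connected, use Gaussian elimination. Otherwise put a strong component with no outgoing edges last, and write
\[
Y=\begin{pmatrix}Y_1&Y_2\\0&Y_3\end{pmatrix}
=\begin{pmatrix}Id&0\\0&Y_3\end{pmatrix}
\begin{pmatrix}Id&Y_2\\0&Id\end{pmatrix}
\begin{pmatrix}Y_1&0\\0&Id\end{pmatrix}.
\]
The middle factor is a product of allowed elementary matrices, and induction applies to the other two.
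\end{proof}

\begin{prop}\label{prop:pump}
Suppose that $G$ has width at most $w$, and let $R\subseteq V$. Then $G$ has a subgraph $H$ that gives the same set of matrices $M_{R,R}$, and whose excess is bounded in terms of $w$ and $|R|$.
\end{prop}

\begin{proof}
Take a minimal subgraph $H$ that gives the same set. Call a vertex of indegree at least $2$ a \emph{merge}. All indegrees are at most $w$, so it suffices to bound the number of merges. If there are many, we can find a long sequence of gaps with a merge between any two and no vertex of $R$ between the first and the last. Subdivide every edge across the $i$th gap, and call the set of new vertices $B_i$. This does not change the set of matrices $M_{R,R}$.

By Ramsey's theorem we may assume that the maximum number of disjoint directed paths from $B_i$ to $B_j$ has the same value $k\le w$ for all $i<j$. Fix disjoint rails $Q_1,\ldots,Q_k$ from the first set to the last. A rung of type $p\to q$ is now a directed path from $Q_p$ to a different rail $Q_q$ with no inner vertex on a rail. A second use of Ramsey's theorem gives a long subsequence $B_1,\ldots,B_m$ such that the types of the rungs between $B_i$ and $B_j$ form the same directed graph $\Gamma$ for all $i<j$. The weights between $B_1$ and $B_m$ affect $M_{R,R}$ only through $M_{B_1,B_m}$.

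By Menger's theorem, some set $Z$ of $k$ vertices meets all directed paths from $B_1$ to $B_2$. It consists of one vertex from the part of each rail between these sets. Choose $Z'$ in the same way for $B_{m-1}$ and $B_m$. Splitting each path at its first vertex in $Z$ and its last vertex in $Z'$ gives
\[
M_{B_1,B_m}=U\,M_{Z,Z'}\,U'.
\]
Let $X$ be the set of vertices reachable from $B_1$ by a path avoiding $Z$. Let $X'$ be the set of vertices from which $B_m$ is reachable by a path avoiding $Z'$. Then $U$ depends only on edges with tail in $X$, and $U'$ only on edges with head in $X'$. The set $X$ lies before $B_2$, and $X'$ lies after $B_{m-1}$. The parts of the rails from $Z$ to $Z'$ avoid $X\cup X'$, since otherwise some path from $B_1$ to $B_m$ would avoid $Z$ or $Z'$. If we index $Z$ and $Z'$ by the rails, then $M_{Z,Z'}$ satisfies the hypothesis of Lemma \ref{lem:gauss}.

Given any weights, we now change those between $B_1$ and $B_m$. Keep the weights of the edges with tail in $X$ or head in $X'$. Set all others to zero, except on the rails from $Z$ to $Z'$ and on at most one rung between $B_i$ and $B_{i+1}$ for each $2\le i\le m-3$. The matrices $U$ and $U'$ are unchanged. A path of nonzero weight from $Z$ to $Z'$ cannot enter $X$ and cannot leave $X'$, so it uses only the rails and the chosen rungs. Between $B_i$ and $B_{i+1}$ we can realize any one factor from Lemma \ref{lem:gauss}. For large $m$ we can therefore restore the original $M_{Z,Z'}$.

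The merge between $B_{m-2}$ and $B_{m-1}$ has an incoming edge that is not on a rail. This edge always receives weight zero, so it can be deleted from $H$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
For a subgraph $H$ and a set $S\subseteq V$, let $\cc(H,S)$ be the set of matrices $M_{S,T}^\top\Omega M_{S,T}$, where the weights are supported on $H$ and $\Omega$ is diagonal and nonnegative. The closure of $\cc(H,V)$ is $\cm(H,T)$. In this proof, \emph{bounded} means bounded in terms of $t$.

By \eqref{eq:noise} and Carath\'eodory's theorem, each matrix in $\cc(G,V)$ lies in some $\cc(G,S)$ with $|S|\le\binom{t+1}{2}$. By Lemma \ref{lem:width} and Proposition \ref{prop:pump}, it lies in some $\cc(H,S)$ where $H$ has bounded width and bounded excess. Lemma \ref{lem:clean}, applied with $R=S\cup T$, shows that only a bounded number of different sets $\cc(H,S)$ arise in this way.

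Choose one pair $(H,S)$ for each of these sets. Let $G'$ be the union of the chosen subgraphs, and let $R$ be the union of $T$ and the chosen sets $S$. Both $|R|$ and the width of $G'$ are bounded. Proposition \ref{prop:pump} gives a subgraph $G''$ of bounded excess with
\[
\cc(G,V)\subseteq\cc(G',R)=\cc(G'',R)\subseteq\cc(G'',V)\subseteq\cc(G,V).
\]
So $\cm(G'',T)=\cm(G,T)$, and Lemma \ref{lem:clean} with $R=T$ completes the proof.
\end{proof}

\section{Rank one updates and the polynomial bounds}\label{sec:poly}

In this section we prove Theorem \ref{thm:poly}. Deleting or contracting an edge moves $K$ along a line with a rank one direction. We show that if the move destroys the model, then it gives an equation satisfied by all the other edges. Two or three such equations can be combined into a form of low degree that distinguishes one edge, or one group of edges, from the rest.

Let $\cl$ be a linear space of real $V\times V$ matrices that contains an invertible matrix. Let $K$ be its generic element and $\ff$ the field of rational functions on $\cl$. Fix $S,T\subseteq V$, and put $M=K^{-1}$ and $\pi=M_{S,T}$. To vectors $u,w\in\rr^V$ and an element $\gamma\in\ff$ we attach
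\[
a=(Mu)_S,\qquad b=(M^\top w)_T,\qquad\delta=\gamma+w^\top Mu.
\]
If $\gamma$ and $\delta$ are nonzero, the Sherman--Morrison formula says that $K+uw^\top/\gamma$ is invertible and
\begin{equation}\label{eq:sm}
\big((K+uw^\top/\gamma)^{-1}\big)_{S,T}=\pi-ab^\top/\delta .
\end{equation}

\begin{defn}
The element $\gamma$ is \emph{special} for $(u,w)$ if $\delta=0$, or if some real polynomial $g$ satisfies $g(\pi-ab^\top/\delta)=0$ and $g(\pi)\ne0$ in $\ff$.
\end{defn}

\begin{lem}\label{lem:key}
Let $\gamma$ be special for $(u,w)$. There is a bilinear form $\Psi$ on $(\ff^S\oplus\ff)\times(\ff^T\oplus\ff)$ with the following properties.
\begin{enumerate}[i)]
\item For all scalars, $\Psi((\alpha a,m),(\beta b,n))=(\delta\alpha-m)(\delta\beta-n)$.
\item Let $u'w'^\top\in\cl$ be a direction along which $\gamma$ has derivative zero, and let $a',b'$ be the vectors attached to $(u',w')$. Then $\Psi((a',m),(b',n))=0$ for $m=w^\top Mu'$ and $n=w'^\top Mu$.
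\end{enumerate}
\end{lem}

\begin{proof}
Let $\partial$ be the derivative along a direction as in ii). From $\partial M=-Mu'w'^\top M$ we get
\[
\partial\pi=-a'b'^\top,\qquad\partial a=-na',\qquad\partial b=-mb',\qquad\partial\delta=-mn.
\]
If $\delta=0$, the last equation shows that $\Psi((y,m),(z,n))=mn$ has both properties.

Assume that $\delta\ne0$, and put $\pi_0=\pi-ab^\top/\delta$. The equations above give
\[
\partial\pi_0=-(a'-ma/\delta)(b'-nb/\delta)^\top .
\]
The polynomial $g(\pi_0+\theta ab^\top)\in\ff[\theta]$ vanishes at $\theta=0$ but not at $\theta=1/\delta$. Let $p\ge1$ be its order of vanishing at $0$. For an indeterminate matrix $Y$ and indeterminate vectors $y,z$, let $F(Y,y,z)$ be the coefficient of $\theta^{p-1}$ in $g(Y+\theta yz^\top)$. This is a real polynomial, and $F(\pi_0,a,b)=0$.

Let $F_1,F_2,F_3$ be the differentials of $F$ with respect to its three arguments at $(\pi_0,a,b)$. Then $F_1(ab^\top)$ is $p$ times the coefficient of $\theta^p$ in $g(\pi_0+\theta ab^\top)$, so it is nonzero. Since $F$ is homogeneous in $y$ and in $z$, Euler's identity gives $F_2(a)=F_3(b)=0$. Define
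\[
\Psi((y,m),(z,n))=\frac{\delta^2}{F_1(ab^\top)}
\Big[F_1\big((y-ma/\delta)(z-nb/\delta)^\top\big)+nF_2(y)+mF_3(z)\Big].
\]
Property i) follows by substitution. Property ii) follows by applying $\partial$ to the identity $F(\pi_0,a,b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly} i)]
Let $H$ be a minimal rooted minor with $P_{H,T}=P_{G,T}$. It has no isolated hidden vertex, and by Lemma \ref{lem:minor} each proper rooted minor has a strictly larger ideal. Take $\cl=\cl_H$ and $S=T$. For an edge $e=ij$ take $u=w=e_i-e_j$, and write $x_e$ for the vector $a=b\in\ff^T$.

Two values of $\gamma$ are special. The first is $\gamma_1=1/k_{ij}$. The map $K\mapsto K+k_{ij}uu^\top$ projects $\cl_H$ onto $\cl_{H-e}$, so \eqref{eq:sm} parametrizes the marginal model of $H-e$. The second is $\gamma_2=0$. If $e$ has a hidden end, then $\pi-x_ex_e^\top/\delta_2$ parametrizes the marginal model of $H/e$ by \eqref{eq:contract}. If both ends are observed, this matrix has two equal rows, and we take $g=\det$.

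Let $\Psi_1,\Psi_2$ be the forms from Lemma \ref{lem:key}, and put $q_r(x,m)=\Psi_r((x,m),(x,m))$. These are quadratic forms in $(x,m)$. By property i) they are monic in $m$, and
\[
q_r(x_e,m)=(m-\delta_r)^2 .
\]
Their resultant with respect to $m$ is a quartic form $\rho_e(x)$ over $\ff$, and $\rho_e(x_e)=(\delta_1-\delta_2)^4\ne0$.

Let $f$ be another edge, with vector $u'$. Both $\gamma_1$ and $\gamma_2$ are constant along $u'u'^\top$. By property ii), the polynomials $q_1(x_f,m)$ and $q_2(x_f,m)$ have the common root $m=u^\top Mu'$. Hence $\rho_e(x_f)=0$. The forms $\rho_e$ are therefore linearly independent over $\ff$, and the space of quartic forms in $t$ variables has dimension $\binom{t+3}{4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly} ii) and iii)]
For a \emph{pattern} $\cb\subseteq V\times V$, let $\cl_\cb$ be the space of matrices supported on $\cb$. Call $\cb$ \emph{nonsingular} if $\cl_\cb$ contains an invertible matrix. The pattern of a directed graph consists of its edges and the diagonal. Scaling or permuting the columns of $K$ scales or permutes the rows of $M$, and this is absorbed by $\Omega$ in $M^\top\Omega M$. So we may replace $Id-\Lambda$ by the generic matrix of the pattern without changing the ideal. Conversely, every nonsingular pattern becomes the pattern of a directed graph after permuting its columns. A column with $d$ entries gives a vertex of indegree $d-1$.

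Put $s=\binom{t+1}{2}$. Choose a set $S$ of at most $s$ vertices such that the matrices $M_{v,T}^\top M_{v,T}$ with $v\in S$ span, over $\ff$, all the terms in \eqref{eq:noise}. Then $f\in P_{G,T}$ if and only if $f(\pi^\top\Omega\pi)=0$ for a generic diagonal $\Omega$. So $P_{G,T}$ is determined by the vanishing ideal of $\pi$.

Let $\cb$ be a minimal nonsingular subpattern of the pattern of $G$ for which $\pi$ has the same vanishing ideal, and let $H$ be a corresponding directed graph. We have $P_{G,T}\subseteq P_{H,T}$ because $\cb$ is a subpattern. The reverse inclusion follows by restricting the noise to $S$. If $G$ is acyclic, then $\cb$ contains the diagonal and we take $H$ to be a subgraph of $G$. By Lemma \ref{lem:clean} it remains to bound $\mu(H)$.

Now work with $\cl=\cl_\cb$. We will choose disjoint groups of positions, each inside one column. The indicator matrix of a group in column $v$ is $uw^\top$, with $w=e_v$. For a position $e$ in the group, the map $K\mapsto K-k_euw^\top$ projects $\cl_\cb$ onto $\cl_{\cb-e}$. We claim that $\gamma=-1/k_e$ is special. Indeed, either $\delta=0$, or $\cb-e$ is nonsingular and the claim follows from \eqref{eq:sm} and minimality. This $\gamma$ is constant along the directions of all other groups. So each position of a group gives a form $\Psi_r$, and the corresponding elements $\delta_r$ are distinct.

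Suppose first that $G$ is acyclic. In each column choose as many disjoint pairs of off-diagonal positions as possible. This gives at least $\mu(H)/2$ pairs, which we list in a topological order of their columns. For a given pair define
\[
\rho(y,z)=\det\begin{pmatrix}
\Psi_1((y,0),(z,0))&\Psi_1((0,1),(z,0))\\
\Psi_2((y,0),(z,0))&\Psi_2((0,1),(z,0))
\end{pmatrix},
\]
a form of bidegree $(1,2)$ on $\ff^S\times\ff^T$. No directed path leads from $v$, or from a later vertex, to a parent of $v$. Hence $w^\top Mu=0$, so $\delta_r=\gamma_r\ne0$ and
\[
\rho(a,b)=\delta_1\delta_2(\delta_2-\delta_1)\ne0 .
\]
For the same reason every later pair has $n=w'^\top Mu=0$. By property ii), the matrix defining $\rho(a',b')$ then kills the vector $(1,m)$, so $\rho(a',b')=0$. Thus the forms $\rho$ are linearly independent, and there are at most $s^2$ pairs. So $\mu(H)\le2s^2$, and Lemma \ref{lem:clean} leaves at most $4s^2+t=t^2(t+1)^2+t$ hidden vertices.

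For a general directed graph, choose in each column as many disjoint triples of positions as possible. This gives at least $\mu(H)/3$ triples. For a given triple, form the $3\times4$ matrix whose $r$th row lists the coefficients of $\alpha\beta,\ \alpha n,\ m\beta,\ mn$ in $\Psi_r((\alpha y,m),(\beta z,n))$. Its columns have bidegrees $(1,1),(1,0),(0,1),(0,0)$ in $(y,z)$. Let $d_i$ be the minor obtained by omitting column $i$. Then
\[
\rho(y,z)=d_1d_4-d_2d_3
\]
has bidegree $(3,3)$. At $(a,b)$ the rows are $(\delta_r^2,-\delta_r,-\delta_r,1)$. So $d_1=d_4=0$, while $d_2=d_3$ is a nonzero Vandermonde determinant up to sign, and $\rho(a,b)\ne0$. At the point $(a',b')$ of another triple, the matrix kills $(1,n,m,mn)$. Then $(d_1,-d_2,d_3,-d_4)$ is a multiple of this vector, possibly zero, and $\rho(a',b')=0$. Again the forms $\rho$ are linearly independent, so
\[
\mu(H)\le3\binom{s+2}{3}\binom{t+2}{3}=O(t^9).\qedhere
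\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rep}]
Statements i) and ii) are equivalent by Theorem \ref{thm:choke} and the inclusion $\cm(G,T)\subseteq\cm(G^C,T)$. Statements i) and iii) are equivalent by Theorem \ref{thm:poly} and Lemma \ref{lem:minor}. The model is invariant under rescaling the variables, so $P_G$ is homogeneous for the grading $\deg\sigma_{ij}=e_i+e_j$. A form of degree $d$ that is homogeneous for this grading involves at most $2d$ vertices. Applying Theorem \ref{thm:poly} to this set of vertices gives the last claim.
\end{proof}

Several questions remain open. The best exponent in Theorem \ref{thm:poly} i) and ii) lies between $2$ and $4$, and we do not know whether $c(t)$ can be taken to be a polynomial. We also do not know whether Theorem \ref{thm:dag} extends to directed graphs with cycles, or whether its graph $H$ can always be obtained from a bounded set of choke points as in Theorem \ref{thm:choke}.

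\end{document}
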